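\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{parskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assum}{Assumption}
\newtheorem{prob}{Problem}
\newtheorem{alg}{Algorithm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Moment matching based, port Hamiltonian approximations\\ with near-optimal a priori error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a linear, single-input single-output, port Hamiltonian system admits reduced models which retain its structure, match prescribed moments and are nearly as accurate as the best unconstrained models. Given any $\nu$ moments, at finite points or at infinity, and any integer $r\ge0$, we construct a port Hamiltonian model of order at most $2\nu+4r+2$ that matches them. Its $H_\infty$ error is at most $170$ times the least error of an arbitrary model of order $r$. This gives an a priori bound in terms of the Hankel singular values, independent of the interpolation points. We also prove that order $2\nu+2r-4$ may be required, whatever constant replaces $170$. Hence the coefficient of $\nu$ is optimal, and the usual moment matching families of order $\nu$ obey no such bound.
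\end{abstract}

{\bf Keywords:} Model reduction, Moment matching, Port Hamiltonian systems, Markov parameters, Error bounds.

\section{Introduction}

Port Hamiltonian models describe how a physical system stores, dissipates and exchanges energy. Their passivity survives interconnection, which is the main reason to keep the structure when the order is reduced. One often also wants the reduced model to reproduce exactly the response to selected signals, that is, to match a set of moments.

Both requirements can be met by Krylov projections \cite{WLEK,GPBS}. Ionescu and Astolfi \cite{IA} treated the question in the time-domain framework of \cite{Ast}. Within the family of models of order $\nu$ that match $\nu$ moments, they identified the member equivalent to the projected port Hamiltonian model, both for finite points and for Markov parameters. They observed that no a priori error bound was available, and addressed accuracy through a heuristic choice of the points.

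Passivity is also preserved by interpolation at spectral zeros \cite{Ant,Sor,BGV}, where the points are dictated by the system. For points in the open right half-plane, analytic interpolation with a degree constraint parameterizes the passive interpolants of low order \cite{BGL,FKLN}, but does not bound the error of the best one. In the other direction, methods based on balancing or on spectral factors have error estimates \cite{GO,BMS,BU}, but do not accept a set of prescribed moments. The closest result we know is that of Guiver \cite{Gui}, who combines passivity and the error bounds of balanced truncation schemes with interpolation at \emph{one} prescribed point. We consider the following problem.

\begin{prob}\label{prob}
Given a port Hamiltonian system, $\nu$ of its moments and an integer $r$, find a model of order $O(\nu+r)$ such that
\begin{enumerate}
\item it matches the moments and is port Hamiltonian;
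\item its $H_\infty$ error exceeds the least error of all models of order $r$ by at most an absolute factor.
\end{enumerate}
Determine also how small the order can be.
\end{prob}

The difficulty lies in the combination of the constraints. A good approximation can be made passive by adding a small constant, but this destroys the moments. Its moments can be corrected by Nevanlinna--Pick interpolation of the error, but this destroys passivity.

We solve Problem \ref{prob} with order $2\nu+4r+2$ and factor $170$, for arbitrary locations and multiplicities of the points (Theorem \ref{main}). This adds a near-optimal error bound to the two properties guaranteed in \cite{IA}, at the price of a larger order. A price is unavoidable: the order cannot be less than $2\nu+2r-4$ in general (Theorem \ref{lower}). To our knowledge, no bound of either kind was known.

The construction uses two projections of the type in \cite{IA,GPBS}, in which the Hamiltonian is replaced by an available storage in the sense of Willems \cite{Wil}. Two further ideas are borrowed. A single storage function permits order reduction, as in the matrix inequality approach to $H_\infty$ control \cite{GA}. Slack in an $H_\infty$ bound can be traded for an $H_2$ estimate, as in \cite{KLW}.

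Section \ref{sec:prel} recalls the setting, and Section \ref{sec:proj} describes the projection. Section \ref{sec:main} proves the error bound. Section \ref{sec:ex} contains the example behind the lower bound on the order. Two auxiliary lemmas are placed in the Appendix.

\paragraph*{Notation.} Rational functions have real coefficients, except where indicated in Section \ref{sec:ex}. Their order is their McMillan degree. A function of $s$ is \emph{stable} if it is proper and its poles have negative real part. A function of $z$ is \emph{stable} if it has no pole in the closed unit disc $\overline{\mathbb D}$. Inequalities between functions of $z$ are meant on the unit circle, $\int$ without limits is the mean over that circle, and $\|f\|_2^2=\int|f|^2$. A sequence $(u_t)_{t\ge0}$ is identified with $\sum u_tz^t$.

\section{Preliminaries}\label{sec:prel}

Consider the minimal, single-input single-output system
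\begin{equation}\label{ph}
\dot x=(J-R)Qx+Bu,\qquad y=B^*Qx,
\end{equation}
with real matrices $J=-J^*$, $R=R^*\ge0$, $Q=Q^*>0$ and transfer function $K$. A strictly proper rational function has a minimal realization of the form \eqref{ph} if and only if it is positive real, i.e., analytic with nonnegative real part for $\re s>0$ \cite{Wil,BMV}.

\subsection{Time-domain moment matching}

Let $(L,S)$ be a real observable pair, with $S$ of size $\nu_f$ and $\sigma(S)\cap\sigma((J-R)Q)=\emptyset$. Let $\Pi$ solve $(J-R)Q\Pi+BL=\Pi S$. The row $B^*Q\Pi$ encodes the moments of \eqref{ph} at $\sigma(S)$. The models
\[
\Sigma_G:\qquad \dot\xi=(S-GL)\xi+Gu,\qquad \psi=B^*Q\Pi\xi,
\]
with $\sigma(S-GL)\cap\sigma(S)=\emptyset$, match these moments \cite{Ast}.

\begin{thm}[{\cite[Theorem 6]{IA}}]\label{old}
The model $\Sigma_G$ is equivalent to the port Hamiltonian model with matrices $\Pi^*QJQ\Pi$, $\Pi^*QRQ\Pi$, $(\Pi^*Q\Pi)^{-1}$, $\Pi^*QB$ if and only if $G=(\Pi^*Q\Pi)^{-1}\Pi^*QB$.
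\end{thm}

Theorem 7 of \cite{IA} is the counterpart for Markov parameters. We treat the two kinds of data together.

\begin{defn}
The \emph{data} are the moments at $\sigma(S)$ and the first $\nu_\infty$ Markov parameters. Their number is $\nu=\nu_f+\nu_\infty$. A model $\widetilde K$ \emph{matches the data} if $K-\widetilde K$ vanishes at each eigenvalue of $S$ to at least its algebraic multiplicity, and is $O(s^{-\nu_\infty-1})$ at infinity.
\end{defn}

\begin{defn}
The \emph{unconstrained error} $e_r(K)$ is the infimum of $\|K-\widehat K\|_\infty$ over all proper $\widehat K$ of order at most $r$ such that $K-\widehat K$ is stable.
\end{defn}

Here $\widehat K$ need not be passive or match any moment, and it may have a feedthrough. If $K$ is stable, with Hankel singular values $\sigma_1\ge\sigma_2\ge\cdots$, then \cite{Glo}
\begin{equation}\label{glover}
\sigma_{r+1}\le e_r(K)\le\sum_{j>r}\sigma_j .
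\end{equation}

\subsection{Markov parameters as moments at a finite point}\label{sec:cayley}

A change of variable makes infinity an ordinary interpolation point, as in \cite{IA,MJSI}. We take $z=(\alpha-s)/(\alpha+s)$, with $\alpha>0$ and $-\alpha\notin\sigma(S)$, and keep the same letters for the transformed functions. Order, stability and the $H_\infty$ norm are unchanged, and $s=\infty$ becomes $z=-1$.

Give the point $-1$ multiplicity $\nu_\infty+1$. Let $b$ be the monic polynomial whose zeros are the interpolation points in $\overline{\mathbb D}$, and let $b_-$ collect the others. Their degrees satisfy
\[
\mu:=\deg b\ge1,\qquad \mu_-:=\deg b_-,\qquad \mu+\mu_-=\nu+1 .
\]
Matching the data means that $K-\widetilde K$ vanishes at the zeros of $bb_-$, with multiplicities. In particular, it forces $\widetilde K$ to be strictly proper in $s$.

\section{Moment matching with preservation of a dissipation inequality}\label{sec:proj}

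Let $M$, $1/M$, $H$ and $N$ be stable functions of $z$. Suppose that the filter
\[
(u,y)\longmapsto v=\big(M(y-Hu),\ Nu\big)
\]
has an asymptotically stable realization with state $\zeta\in\mathbb R^k$, where $k=0$ is allowed. Fix real numbers $a_1,a_2$ and consider the supply rate $\mathsf s=a_1u^2+a_2uy-|v|^2$. If $y=Fu$, with $F$ stable and zero initial states, then
\[
\sum_{t\ge0}\mathsf s_t=\int\Psi(F)|u|^2,\qquad \Psi(F):=a_1+a_2\re F-|M(F-H)|^2-|N|^2 .
\]

Let $\beta$ be a real polynomial of degree $\ell\ge1$ with all zeros in $\overline{\mathbb D}$. Let $\mathcal R$ be the space of rational functions that vanish at $z=\infty$ and have all their poles in $\overline{\mathbb D}$. For a real polynomial $p$ with $\deg p<\ell$, let $f_p$ be the unique stable function such that $Fp/\beta-f_p\in\mathcal R$.

\begin{prop}\label{proj}
Let $F$ be stable, with $\Psi(F)\ge0$ and $\Psi(F)\not\equiv0$. There is a stable $\widetilde F$ of order at most $\ell+k$ for which the following hold.
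\begin{enumerate}
\item $\Psi(\widetilde F)\ge0$ and $(F-\widetilde F)/\beta$ is stable.
\item If $k=0$, $\mathsf s=\gamma^2u^2-y^2$ and $\|F\|_\infty\le1<\gamma$, then, for every $p$ as above,
\[
\|(F-\widetilde F)p/\beta\|_2\le\Big(1+\frac{\gamma}{\sqrt{\gamma^2-1}}\Big)\|f_p\|_2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
{\it Proof of Statement (1).} Take a minimal realization $x^+=Ax+Bu$, $y=Cx+F(0)u$. Thus $F=F(0)+C\Gamma$, with $\Gamma=z(I-zA)^{-1}B$. By Lemma \ref{storage}, the available storage
\[
X(\zeta,x)=\sup_{u\in\ell^2}\Big(-\sum_{t\ge0}\mathsf s_t\Big)
\]
is a finite quadratic form and $X(\zeta^+,x^+)\le X(\zeta,x)+\mathsf s$. The choice $u=0$ gives $X\ge0$ and $X(0,x)\ge\|MC(I-zA)^{-1}x\|_2^2$. By observability, $|x|_X^2:=X(0,x)$ is positive definite. Completing the square, we obtain
\[
X(\zeta,x)=X_0(\zeta)+|x-T\zeta|_X^2
\]
for some matrix $T$ and some form $X_0$.

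Let $\rho_p$ be the vector polynomial of degree less than $\ell$ that interpolates $p\Gamma$ at the zeros of $\beta$, with multiplicities. It is the remainder of $p\rho_1$ modulo $\beta$. Hence its coefficients lie in the span $V_0$ of the $\ell$ coefficients of $\rho_1$. Put $V=V_0+\operatorname{im}T$, so that $\dim V\le\ell+k$, and let $P$ be the $|\cdot|_X$-orthogonal projector onto $V$. Define
\[
\widetilde A=PA|_V,\qquad \widetilde F=F(0)+zC(I-z\widetilde A)^{-1}PB .
\]

Start from $(\zeta,x)$ with $x\in V$ and apply an input value $u$. The full and the reduced systems give the same $y$, $\mathsf s$ and $\zeta^+$, and the next reduced state is $Px^+$. Since $T\zeta^+\in V$,
\begin{equation}\label{diss}
X(\zeta^+,Px^+)\le X(\zeta^+,x^+)\le X(\zeta,x)+\mathsf s .
\end{equation}
Sum \eqref{diss} with $u=0$ and $\zeta_0=0$. This shows that $My\in\ell^2$, hence $y\in\ell^2$, for every free response $y$ of the reduced system. So $C(I-z\widetilde A)^{-1}x$ is stable for all $x\in V$, and $\widetilde F$ is stable. Summing \eqref{diss} from the zero state gives $\int\Psi(\widetilde F)|u|^2\ge0$ for all real $u\in\ell^2$. As $\Psi(\widetilde F)$ is continuous and invariant under $z\mapsto\bar z$, it is nonnegative.

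The polynomial $(I-zA)\rho_p-zpB$ has degree at most $\ell$ and is divisible by $\beta$. It therefore equals $-\beta x_p$ for a constant vector $x_p$. Applying $P$ yields $(I-z\widetilde A)\rho_p-zpPB=-\beta Px_p$. These two identities give
\begin{equation}\label{split}
\frac{Fp}{\beta}=\frac{F(0)p+C\rho_p}{\beta}+C(I-zA)^{-1}x_p,\qquad
\frac{\widetilde Fp}{\beta}=\frac{F(0)p+C\rho_p}{\beta}+C(I-z\widetilde A)^{-1}Px_p .
\end{equation}
Subtracting, with $p=1$, shows that $(F-\widetilde F)/\beta$ is stable.

{\it Proof of Statement (2).} By \eqref{split}, $f_p=C(I-zA)^{-1}x_p$ and $(F-\widetilde F)p/\beta=f_p-\widetilde f_p$, where $\widetilde f_p$ is the reduced free response from $Px_p$. Summing \eqref{diss} with $u=0$, we find
\[
\|\widetilde f_p\|_2^2\le X(Px_p)\le X(x_p)\le\sup_{u}\Big[(\|f_p\|_2+\|u\|_2)^2-\gamma^2\|u\|_2^2\Big]=\frac{\gamma^2}{\gamma^2-1}\|f_p\|_2^2 .
\]
The triangle inequality proves the claim.
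\end{proof}

\section{Port Hamiltonian matching with an error bound}\label{sec:main}

We look for a single inequality $\Psi\ge0$, with a filter of low order, that implies both passivity and accuracy. Proposition \ref{centre} constructs the function $H$ in this filter. Proposition \ref{feasible} shows that some interpolant, of unrestricted order, satisfies the inequality. Proposition \ref{proj} then reduces its order. The two preparatory propositions are stated in the variable $z$, under the following normalization.

\begin{assum}\label{ass}
The functions $K\not\equiv0$ and $\widehat K$ are stable, $\widehat K$ has order at most $r$, and $\|K-\widehat K\|_\infty=1$.
\end{assum}

Put $\Phi=\re K\ge0$ and $w=3+\re\widehat K$. Note that $\Phi\not\equiv0$, because $K(-1)=0$, and that
\begin{equation}\label{w}
2+\Phi\le w\le4+\Phi .
\end{equation}
Write $\widehat K=\widehat n/d$, with polynomials of degree at most $r$ and $d$ free of zeros in $\overline{\mathbb D}$.

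\subsection{An interpolant that is accurate where the dissipation is small}

\begin{prop}\label{centre}
Let Assumption \ref{ass} hold. There is a stable $H$ of order at most $\mu+3r$ such that $\|H-\widehat K\|_\infty\le5/3$ and $D:=K-H$ has the following properties: $\|D\|_\infty\le8/3$, $D/b$ is stable, and
\begin{equation}\label{key}
\int\frac{|D|^2}{w^2}\,\frac{|q|^2}{|b|^2}\le\frac{81}{4}\int\frac{\Phi^2}{w^2}\,\frac{|q|^2}{|b|^2}
\end{equation}
for every real polynomial $q$ of degree less than $\mu$. The right-hand side may be infinite.
\end{prop}

\begin{proof}
By the Fej\'er--Riesz theorem, $w=|g/d|^2$, where $g$ is a real polynomial of degree at most $r$ without zeros in $\overline{\mathbb D}$. The polynomial $g^\#=z^rg(1/z)$ has degree exactly $r$, its zeros lie in the open disc, and $|g^\#|=|g|$.

Apply Proposition \ref{proj} to $E=K-\widehat K$, with $k=0$, $\mathsf s=(5/3)^2u^2-y^2$ and $\beta=b\,(g^\#)^2$. We obtain $\widetilde E$ of order at most $\mu+2r$ with $\|\widetilde E\|_\infty\le5/3$. Set $H=\widehat K+\widetilde E$. Then $D=E-\widetilde E$, and only \eqref{key} remains to be shown.

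Take $p=d^2q$ and $f=p/\beta$. Then $\deg p<\deg\beta$ and $|f|=|q|/(w|b|)$. We may assume that $\Phi f\in L^2$, since otherwise the right-hand side of \eqref{key} is infinite. On the circle,
\[
2\Phi f=Ef+\widehat Kf+K(1/z)f .
\]
Both $\widehat Kf=\widehat n\,d\,q/\beta$ and $K(1/z)f$ belong to $\mathcal R$. Hence $2\Phi f-f_p\in\mathcal R$, where $f_p$ is the stable part of $Ef$. This difference is in $L^2$, so it has no pole on the circle and is orthogonal to every stable function. Therefore $\|f_p\|_2\le2\|\Phi f\|_2$. Statement (2) of Proposition \ref{proj} now gives
\[
\|Df\|_2\le\tfrac94\|f_p\|_2\le\tfrac92\|\Phi f\|_2,
\]
which is \eqref{key}.
\end{proof}

\subsection{A passive interpolant close to $H$}

Define the strictly positive weight $m=(167+\re\widehat K)/165^2$.

\begin{prop}\label{feasible}
Let Assumption \ref{ass} hold and let $H$ be as in Proposition \ref{centre}. There are a stable $F$ and a number $c>0$ such that $(F-K)/b$ is stable and
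\begin{equation}\label{ball}
\re F\ge m|F-H|^2+c|b|^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $\phi=\Phi^2/w^2$. By \eqref{w}, $\phi\le\min\{1,\Phi/8\}$. For $\delta>0$ let
\[
\psi_\delta=\frac{21\,\phi}{|b|^2+\delta\phi}-\frac{|D/b|^2}{w^2}.
\]
This is a bounded rational function on the circle, and it increases as $\delta$ decreases.

Fix a real polynomial $q\ne0$ of degree less than $\mu$. Monotone convergence, \eqref{key} and $21>81/4$ show that $\int\psi_\delta|q|^2>0$ for small $\delta$. Thus the compact sets $\{q:\|q\|_2=1,\ \int\psi_\delta|q|^2\le0\}$ decrease to the empty set as $\delta\downarrow0$, and one of them is empty. For that $\delta$, Lemma \ref{toeplitz} provides a stable $h$ with $\psi_\delta+\re(z^\mu h)>0$.

Let $\chi=\frac16\,b\,b^\#h$, where $b^\#=z^\mu b(1/z)$. Then $\chi/b$ is stable. Since $bb^\#=z^\mu|b|^2$ on the circle, there is $c_1>0$ such that
\begin{equation}\label{chi}
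\re\chi\ge\lambda-\tfrac72\phi+c_1|b|^2,\qquad \lambda:=\frac{|D|^2}{6w^2}\le\frac{8}{27}.
\end{equation}
In particular $\re\chi\ge-7/2$ on the circle, and hence in the disc. It follows that
\[
\theta=\frac{\chi}{16+\chi}
\]
is stable, $\theta/b$ is stable, $|\theta|\le1$, and $|1-\theta|$ is bounded away from zero. Set $F=K+16\theta$.

From $\chi=16\theta/(1-\theta)$ we get
\[
\re F=\Phi+16|\theta|^2+|1-\theta|^2\re\chi .
\]
We insert \eqref{chi} and use the estimates
\[
\tfrac72\phi|1-\theta|^2\le7\phi(1+|\theta|^2)\le\tfrac78\Phi+7|\theta|^2,\qquad
|\theta|^2+\lambda|1-\theta|^2\ge\frac{\lambda}{1+\lambda}\ge\frac{|D|^2}{8w^2}.
\]
For some $c>0$ this yields
\[
\re F\ge\frac{\Phi}{8}+8|\theta|^2+\frac{|D|^2}{8w^2}+c|b|^2 .
\]
By \eqref{w} and convexity, $w^{-2}\ge(4+\Phi)^{-2}\ge\frac1{16}-\frac{\Phi}{32}$. As $|D|\le8/3$, we obtain $|D|^2/(8w^2)\ge|D|^2/128-\Phi/36$. Moreover $F-H=D+16\theta$, so the Cauchy--Schwarz inequality gives $|F-H|^2\le160\,(|D|^2/128+8|\theta|^2)$. Consequently
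\[
\re F\ge\frac{7}{72}\Phi+\frac{|F-H|^2}{160}+c|b|^2 .
\]
Finally, $m\le(168+\Phi)/165^2$ and $|F-H|<19$. Since $168/165^2<1/160$ and $19^2/165^2<7/72$, inequality \eqref{ball} follows.
\end{proof}

\subsection{The reduced order model}

\begin{thm}\label{main}
Consider the system \eqref{ph}, any $\nu$ data and any $r\ge0$ with $e_r(K)<\infty$. There is a model $\widetilde K$ of order at most $2\nu+4r+2$ with the following properties.
\begin{enumerate}
\item It matches the data and has a port Hamiltonian realization of the form \eqref{ph}.
\item The error $K-\widetilde K$ is stable and $\|K-\widetilde K\|_\infty\le170\,e_r(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
{\it Normalization.} Write $K=K_0+K_1$, where the lossless term $K_0$, of order $n_0$, contains the poles on the imaginary axis. The term $K_1$ is stable, strictly proper and positive real. Every $\widehat K$ admissible for $e_r(K)$ is the sum of $K_0$ and a stable function, so $e_r(K)=e_{r-n_0}(K_1)$. It suffices to treat $K_1$, with $r-n_0$ in place of $r$, and to add $K_0$ to the result. We therefore assume that $K$ is stable.

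If $K$ has order at most $r$, take $\widetilde K=K$. Otherwise $e_r(K)>0$ by \eqref{glover}, and we choose $\widehat K$ with $\|K-\widehat K\|_\infty\le1.01\,e_r(K)$. After scaling and passing to the variable $z$, Assumption \ref{ass} holds. It is enough to achieve an error of at most $168$.

{\it Points in $\overline{\mathbb D}$.} Take $H$, $F$ and $c$ from Propositions \ref{centre} and \ref{feasible}. By the Fej\'er--Riesz theorem, $m=|M|^2$ with $M=g_1/d$, where $g_1$ has degree at most $r$ and no zero in $\overline{\mathbb D}$. Write $H=h_1/d_1$, with polynomials of degree at most $\mu+3r$ and $d_1$ free of zeros in $\overline{\mathbb D}$. Put $N=\varepsilon b/d_1$, with $\varepsilon>0$ so small that $|N|^2\le c|b|^2/2$.

The functions $H$ and $N$ have the same input and a common denominator, so they are realized together with $\mu+3r$ states. The filter of Section \ref{sec:proj} thus needs at most $k=\mu+4r$ states. For $\mathsf s=uy-|v|^2$, inequality \eqref{ball} gives $\Psi(F)\ge c|b|^2/2$. Proposition \ref{proj}, with $\beta=b$, provides a stable $\widetilde F$ of order at most $2\mu+4r$ such that $(\widetilde F-K)/b$ is stable and
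\begin{equation}\label{ball2}
\re\widetilde F\ge m|\widetilde F-H|^2+|N|^2 .
\end{equation}
Put $\Delta=|\widetilde F-H|$ and $a=2+\re\widehat K>0$. Since $\|H-\widehat K\|_\infty<2$, we have $\re\widetilde F\le a+\Delta$. Hence \eqref{ball2} implies
\[
(165+a)\Delta^2\le165^2(a+\Delta).
\]
This is impossible if $\Delta>165$. Therefore $\|K-\widetilde F\|_\infty\le165+8/3<168$.

{\it Points outside $\overline{\mathbb D}$.} If $\mu_-=0$, set $\widetilde K=\widetilde F$. Otherwise write $\widetilde F=\widetilde n/\widetilde d$ in lowest terms. Let $h_-$ be the real polynomial of degree less than $\mu_-$ that interpolates $K$ at the zeros of $b_-$. For $\delta>0$ define
\[
\widetilde K=\frac{\widetilde n\,b_-+\delta b^2h_-}{\widetilde d\,b_-+\delta b^2}.
\]
Then
\[
\widetilde K-h_-=\frac{b_-(\widetilde n-h_-\widetilde d)}{\widetilde d\,b_-+\delta b^2},\qquad
\widetilde K-\widetilde F=\frac{\delta b^2(h_--\widetilde F)}{\widetilde d\,b_-+\delta b^2}.
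\]
The denominator does not vanish at the zeros of $b_-$, nor in $\overline{\mathbb D}$ when $\delta$ is small. So $\widetilde K$ is stable and matches all the data. Furthermore $|\widetilde K-\widetilde F|=O(\delta)|b|^2$, whereas $\re\widetilde F\ge\varepsilon^2|b/d_1|^2$ by \eqref{ball2}. For small $\delta$ we thus have $\re\widetilde K\ge0$ and $\|K-\widetilde K\|_\infty\le168$.

In both cases the order is at most $2\mu+\mu_-+4r\le2\nu+4r+2$. As a function of $s$, $\widetilde K$ is strictly proper and positive real, so it has a minimal realization of the form \eqref{ph}.
\end{proof}

\begin{cor}
If \eqref{ph} is asymptotically stable, the model of Theorem \ref{main} satisfies
\[
\|K-\widetilde K\|_\infty\le170\sum_{j>r}\sigma_j .
\]
If in addition $\nu_\infty\ge1$, then $\|K-\widetilde K\|_{H_2}^2\le340\,B^*QB\sum_{j>r}\sigma_j$.
\end{cor}

\begin{proof}
The first bound follows from \eqref{glover}. For the second, the nonnegative functions $\re K(i\omega)$ and $\re\widetilde K(i\omega)$ both have integral $\pi B^*QB$, because the first Markov parameters agree. Hence
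\[
\|K-\widetilde K\|_{H_2}^2=\frac1\pi\int_{\mathbb R}\big(\re(K-\widetilde K)(i\omega)\big)^2d\omega\le2B^*QB\,\|K-\widetilde K\|_\infty .\qedhere
\]
\end{proof}

The proof can be summarized as follows.

\begin{alg}(Port Hamiltonian moment matching with an error bound, for stable $K$.)\\
1. Choose a stable approximation $\widehat K$ of order $r$, normalize the error and pass to the variable $z$.\\
2. Project $K-\widehat K$ as in Proposition \ref{centre} to obtain $H$.\\
3. Solve the Toeplitz extension problem in Proposition \ref{feasible} to obtain $F$.\\
4. Project $F$, using the available storage for the supply $uy-|v|^2$.\\
5. Impose the conditions at the zeros of $b_-$, undo step 1 and realize the result in the form \eqref{ph}.
\end{alg}

\section{An illustrative example: limits on the order}\label{sec:ex}

The next result uses a parallel connection of narrow resonances. Some of them cost two states because of the moments, and the others cost two states because of passivity.

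\begin{thm}\label{lower}
Let the data be $\nu\ge1$ moments at any points of the open right half-plane, and let $r\ge0$ and $C>0$. There is an asymptotically stable system \eqref{ph} for which every positive real $\widetilde K$ that matches the data and satisfies $\|K-\widetilde K\|_\infty\le C\,e_r(K)$ has order at least
\[
N_0=2\nu-2+4\lfloor r/2\rfloor\ \ge\ 2\nu+2r-4 .
\]
\end{thm}

\begin{proof}
{\it The system.} Let $r'=2\lfloor r/2\rfloor$, $C_0=C(\nu-1+r')$ and $\Lambda>2(C_0+1)$. Consider the functions, of which the second has complex coefficients,
\[
k_0(s)=\frac{s+2}{2(s+1)^2},\qquad k_\pm(s)=\frac{\Lambda^2\pm i\Lambda}{s+1}\mp\frac{i\Lambda}{s+\Lambda}.
\]
On the imaginary axis $|k_0|\le1$, and
\[
\re k_0(it)=\frac1{(1+t^2)^2},\qquad
\re k_\pm(it)=\frac{\Lambda^2(\Lambda^2+t^2)\pm\Lambda(\Lambda^2-1)t}{(1+t^2)(\Lambda^2+t^2)}>0 .
\]
Choose disjoint sets $\Omega,\Omega'\subset\mathbb R$, both symmetric about $0$, with $\nu-1$ and $r'$ elements respectively. For $\eta>0$ let
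\[
K_\eta(s)=\sum_{\omega_0\in\Omega}k_0\Big(\frac{s-i\omega_0}{\eta}\Big)+\sum_{\omega_1\in\Omega'}k_{\operatorname{sgn}\omega_1}\Big(\frac{s-i\omega_1}{\eta^3}\Big).
\]
This function has real coefficients and is stable, strictly proper and positive real. Keeping only the first term of each $k_\pm$ gives a model of order $r'$, whence $e_r(K_\eta)\le\nu-1+r'$.

Suppose that no $K_\eta$ has the required property. Then, along a sequence $\eta\to0$, there are positive real models $\widetilde K_\eta$ of order less than $N_0$ that match the data and satisfy $\|K_\eta-\widetilde K_\eta\|_\infty\le C_0$. They are uniformly bounded in the closed right half-plane.

We pass to subsequences freely, using the following fact. Rational functions of bounded order that are uniformly bounded in the right half-plane have a subsequence converging, locally uniformly outside a finite set, to a rational function. Each finite pole of the limit attracts at least as many poles as its multiplicity. (Normalize the coefficients and apply Hurwitz's theorem.) We may also assume that the poles of $\widetilde K_\eta$ converge in the Riemann sphere. It suffices to prove that at least two of them tend to each point of $i(\Omega\cup\Omega')$, since this requires $N_0$ poles.

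{\it Points of $\Omega$.} Let $\Phi_\eta(\omega)$ and $\widetilde\Phi_\eta(\omega)$ be the real parts of $K_\eta(i\omega)$ and $\widetilde K_\eta(i\omega)$. Let $f=p/\det(sI-S)$, where $p$ is a complex polynomial of degree less than $\nu$. The function $(K_\eta-\widetilde K_\eta)(s)f(s)\overline{f(-\bar s)}$ is analytic in the closed right half-plane and is $O(s^{-2})$. By Cauchy's theorem,
\begin{equation}\label{mass}
\int_{\mathbb R}\widetilde\Phi_\eta|f(i\omega)|^2d\omega=\int_{\mathbb R}\Phi_\eta|f(i\omega)|^2d\omega .
\end{equation}
Fix $f$ with $p=\prod_{\omega_0\in\Omega}(s-i\omega_0)$. Then the right-hand side of \eqref{mass} is $O(\eta^3)$.

Now fix $\omega_0\in\Omega$ and apply \eqref{mass} to $f/(s-i\omega_0)$. Both sides are at least a positive constant times $\eta$. By the preceding estimate, the region $|\omega-\omega_0|\ge t_0\eta$ contributes only $O(\eta/t_0^2)$ to the left-hand side. Hence, for a large fixed $t_0$, the integral of $\widetilde\Phi_\eta(\omega_0+\eta t)$ over $|t|\le t_0$ stays bounded away from zero.

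Let $k$ be a limit of $\widetilde K_\eta(i\omega_0+\eta s)$. Bounded convergence gives $\re k(it)\not\equiv0$. The $O(\eta^3)$ estimate and Fatou's lemma give $\int_{\mathbb R}t^2\re k(it)\,dt<\infty$. No bounded function of order at most one has both properties. So $k$ has at least two finite poles, and at least two poles of $\widetilde K_\eta$ tend to $i\omega_0$.

{\it Points of $\Omega'$.} At an interpolation point, $\widetilde K_\eta=K_\eta\to0$. A limit of $\widetilde K_\eta$ thus has nonnegative real part in the right half-plane and vanishes at an interior point, so it is zero.

Suppose that at most one pole tends to $i\omega_1$, where $\omega_1\in\Omega'$. Cauchy's formula on a small fixed circle about $i\omega_1$ shows that, near this point, $\widetilde K_\eta$ is a single partial fraction (possibly zero) plus a function tending uniformly to zero. A limit $k$ of $\widetilde K_\eta(i\omega_1+\eta^3s)$ is therefore a constant or of the form $c/(s+p_0)$. It has nonnegative real part in the right half-plane and satisfies $\|k-k_\pm\|_\infty\le C_0$. Consequently
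\[
\|k-\widehat k\|_\infty\le C_0+1<\Lambda/2,\qquad \widehat k(s):=\frac{\Lambda^2\pm i\Lambda}{s+1}.
\]
A constant cannot satisfy this, since $\widehat k(\infty)=0$ and $|\widehat k(0)|>\Lambda$. If $k=c/(s+p_0)$, the sign of the real part forces $c\ge0$, so $k$ maps the imaginary axis onto a circle with real centre. Then $\sup\im k+\inf\im k=0$ on the axis. For $\widehat k$ the same quantity is $\pm\Lambda$, so $\|k-\widehat k\|_\infty\ge\Lambda/2$. This contradiction completes the proof.
\end{proof}

\begin{cor}
Let $\nu=\nu_f\ge3$, let $\sigma(S)$ lie in the open right half-plane and let $C>0$. There is an asymptotically stable system \eqref{ph} for which every port Hamiltonian member of the family $\Sigma_G$, including that of Theorem \ref{old}, has $H_\infty$ error greater than $C\|K\|_\infty$.
\end{cor}

\begin{proof}
Since $K(\infty)=0$, we have $\|K\|_\infty\le2e_0(K)$. Apply Theorem \ref{lower} with $r=0$ and the constant $2C$, and note that $\nu<2\nu-2$.
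\end{proof}

\section{Conclusions}

Moment matching and the port Hamiltonian structure can be imposed together while losing only an absolute factor in the $H_\infty$ error (Theorem \ref{main}). The least order that guarantees this for all systems and all data lies between $2\nu+2r-4$ and $2\nu+4r+2$ (Theorems \ref{main} and \ref{lower}). For fixed $r$, it is therefore $2\nu+O(1)$.

We have not determined the exact coefficient of $r$, which lies between $2$ and $4$, and the constant $170$ has not been optimized. The proof uses the commutativity of scalar weights and does not cover systems with several ports. No claim is made about numerical efficiency.

\appendix
\section{Preliminaries for the proofs of Propositions \ref{proj} and \ref{feasible}}

The first lemma is a version of a classical result of Willems \cite{Wil}. We include a proof because the system in Proposition \ref{proj} need not be controllable.

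\begin{lem}\label{storage}
Consider an asymptotically stable discrete-time system with state $\xi$, scalar input $u$ and a quadratic supply rate $\mathsf s$. Suppose that, from the zero state, $\sum\mathsf s_t=\int\Psi|u|^2$, with $\Psi\ge0$ and $\Psi\not\equiv0$. Then $X(\xi)=\sup_{u\in\ell^2}(-\sum\mathsf s_t)$, where $\xi$ is the initial state, is a finite quadratic form and $X(\xi^+)\le X(\xi)+\mathsf s$.
\end{lem}

\begin{proof}
Separating the free and the forced responses gives
\[
\sum\mathsf s_t=\int\Psi|u|^2+2\langle u,l_\xi\rangle+X_1(\xi),
\]
where $X_1$ is a quadratic form and $l_\xi$ is a stable rational function depending linearly on $\xi$. The middle term is a finite linear combination of values and derivatives of $u$ at points of the open disc. Factor $\Psi=|W|^2$, with $W$ stable and free of zeros in the open disc. Each such value or derivative of $u=(Wu)/W$ is bounded by a constant times $\|Wu\|_2$. Hence $\langle u,l_\xi\rangle=\langle Wu,l'_\xi\rangle$ for a unique $l'_\xi$ in the closure of $W\ell^2$, linear in $\xi$. Thus $X(\xi)=\|l'_\xi\|_2^2-X_1(\xi)$. Fixing the first input value and optimizing over the others gives $X(\xi)\ge-\mathsf s+X(\xi^+)$.
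\end{proof}

\begin{lem}\label{toeplitz}
Let $\psi$ be a bounded, real-valued rational function on the circle, with $\psi(\bar z)=\psi(z)$. Suppose that $\int\psi|q|^2>0$ for every real polynomial $q\ne0$ of degree less than $\mu$. Then there is a stable $h$ such that $\psi+\re(z^\mu h)>0$.
\end{lem}

\begin{proof}
The real $\mu\times\mu$ Toeplitz matrix of $\psi$ is positive definite. By the Bernstein--Szeg\H{o} extension \cite{GS}, there is a real polynomial $q_0$, without zeros in $\overline{\mathbb D}$, such that $|q_0|^{-2}$ and $\psi$ have the same Fourier coefficients of index $|j|<\mu$. Let $z^\mu h$ be twice the analytic part of the rational function $|q_0|^{-2}-\psi$. Then $h$ is stable and $\psi+\re(z^\mu h)=|q_0|^{-2}$.
\end{proof}

\end{document}
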